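\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\occ}{\mathrm{occ}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Conditional negative association for competing urns]{A Short Proof of Conditional Negative Association for Competing Urn Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
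Let $m$ balls fall independently into $n$ urns, each ball with its own distribution.
Answering a question of Kahn and Neiman, Chan (2025) proved that the resulting occupation and enumeration measures are \emph{conditionally negatively associated}.
We prove this from first principles, by two short inductions.
The proof shows that the ball counts remain negatively associated when each is conditioned to lie in an arbitrary interval, which also settles the threshold and interval versions of the question.
The \emph{normalized matching property} follows in the same generality.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

When balls are thrown independently into urns, the urns compete for a fixed supply of balls.
One therefore expects their contents to be negatively dependent, even after some of the urns have been inspected.
This paper gives a short proof that they are.

To be precise, an \emph{urn model} is a random map $\sigma:[m]\to[n]$ whose values $\sigma(1),\ldots,\sigma(m)$ are independent.
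The probabilities $p_{ij}:=\Pb(\sigma(i)=j)$ are arbitrary, so the balls need not be identical.
The \emph{load} of urn $j$ is $B_j:=|\sigma^{-1}(j)|$, and the \emph{load vector} is $\bB:=(B_1,\ldots,B_n)\in\nn^n$, where $\nn=\{0,1,2,\ldots\}$.
The \emph{enumeration measure} $\mu$ is the law of $\bB$, and the \emph{occupation measure} $\mu^{\occ}$ is the law of $(\min\{B_j,1\})_{j\in[n]}$.

\subsection{Conditional negative association}

We order $\nn^n$ coordinatewise, and use ``increasing'' and ``decreasing'' in the weak sense.
A finitely supported random vector $\bX\in\nn^n$, or its law, is \emph{negatively associated} if
\begin{equation}\label{eq:NA}\tag{NA}
\Cov\big(f(\bX),\,g(\bX)\big)\ \le\ 0
\end{equation}
for all increasing functions $f,g:\nn^n\to\mathbb R$ that depend on disjoint sets of coordinates.
It is \emph{conditionally negatively associated} (CNA) if \eqref{eq:NA} holds conditionally on every event of positive probability of the form $\{X_j=a_j \text{ for all } j\in S\}$, where $S\subseteq[n]$.
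See Pemantle~\cite{Pem} for background.

\subsection{Urn measures}

Dubhashi and Ranjan~\cite{DR} proved \eqref{eq:NA} for urn models without conditioning.
Kahn and Neiman~\cite{KN} proved (CNA) for identical balls, and asked whether this hypothesis can be dropped.
Chan showed that it can.

\begin{thm}[{Chan~\cite[Thms.~1.2 and~1.3]{Chan}}]\label{thm:CNA}
In every urn model, both $\mu^{\occ}$ and $\mu$ satisfy \textup{(CNA)}.
\end{thm}

We prove a stronger statement that is better suited to induction.
A \emph{box} is a product $R=R_1\times\cdots\times R_n$ of finite intervals $R_j\subseteq\nn$.

\begin{thm}\label{thm:box}
In every urn model, and for every box $R$ with $\Pb(\bB\in R)>0$, the law of $\bB$ conditioned on $\bB\in R$ satisfies \eqref{eq:NA}.
\end{thm}

An \emph{interval urn measure} is the law of $(\varphi_1(B_1),\ldots,\varphi_n(B_n))$, where the maps $\varphi_j:\nn\to\nn$ are increasing.
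Examples are $\mu$, $\mu^{\occ}$, and the \emph{threshold urn measures}, for which $\varphi_j(k)=\mathbf 1\{k\ge t_j\}$.

\begin{cor}\label{cor:interval}
Every interval urn measure satisfies \textup{(CNA)}.
\end{cor}

This contains Theorem~\ref{thm:CNA}.
It also answers the question on threshold and interval measures that was raised in~\cite[\S5]{KN} and left open in~\cite[Question~7.1]{Chan}.

The proof has two steps, both given in full.
First we show that, under conditioning on a box, one extra ball stochastically increases the load vector.
This step adapts a recursive coupling of Chen and Gu~\cite{CG}.
Then we run the induction of Feder and Mihail~\cite{FM}, cutting the box in two at each step.

\subsection{Normalized matching property}

Chan derives Theorem~\ref{thm:CNA} from the \emph{normalized matching property} of the set $Z:=\sigma^{-1}(n)$ of balls in the last urn, and most of~\cite{Chan} is spent on that property.
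Our proof of Theorem~\ref{thm:CNA} does not use it, but it too follows quickly from our first step.

\begin{thm}\label{thm:NMP}
Let $R_1,\ldots,R_{n-1}\subseteq\nn$ be finite intervals, and let $Q$ be the event that $B_j\in R_j$ for all $j<n$.
For every increasing family $\cA\subseteq 2^{[m]}$ and every $k\ge0$,
\begin{equation}\label{eq:NMP}\tag{NMP}
\Pb\big(Z\in\cA \,\big|\, Q,\ |Z|=k\big)\ \le\ \Pb\big(Z\in\cA \,\big|\, Q,\ |Z|=k+1\big),
\end{equation}
provided that both conditioning events have positive probability.
\end{thm}

Theorems~1.4 and~1.5 of~\cite{Chan} are the cases $R_j=\{1,\ldots,m\}$ and $R_j=\{a_j\}$ for $j\le d$, respectively, with $R_j=\{0,\ldots,m\}$ for $j>d$.

\medskip

We fix notation in \S\ref{s:prelim} and prove the lemma on the extra ball in \S\ref{s:ball}.
Theorem~\ref{thm:box}, Corollary~\ref{cor:interval} and Theorem~\ref{thm:CNA} are proved in \S\ref{s:CNA}, and Theorem~\ref{thm:NMP} in \S\ref{s:NMP}.
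In \S\ref{s:finrem} we compare the argument with earlier work.

\section{Preliminaries and Setup}\label{s:prelim}

We write $\be_j$ for the $j$-th unit vector, $\bB_{-j}$ for $\bB$ with its $j$-th entry deleted, and $\cL(\bX\mid E)$ for the law of $\bX$ given an event $E$.
For a box $R$ we abbreviate
\[
[\bX]_R\ :=\ \cL(\bX\mid \bX\in R),
\]
which is defined when $\Pb(\bX\in R)>0$.

For two laws $\alpha,\beta$ on $\nn^n$, we write $\alpha\preceq\beta$ (\emph{stochastic domination}) if there is a coupling of $\bx\sim\alpha$ and $\by\sim\beta$ with $\bx\le\by$.
In that case $\Eb h(\bx)\le\Eb h(\by)$ for every increasing $h$.
Couplings can be mixed, so if $\alpha_r\preceq\beta_r$ for all $r$, then $\sum_r c_r\alpha_r\preceq\sum_r c_r\beta_r$ for every probability vector $(c_r)$.

\section{Stochastic domination and the extra ball}\label{s:ball}

The vector $\bB+\be_j$ records the loads after an extra ball has been put into urn $j$.

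\begin{lemma}[Extra ball]\label{lem:ball}
For every urn model, box $R$ and urn $j$, we have
\[
[\bB]_R\ \preceq\ [\bB+\be_j]_R
\]
whenever both sides are defined.
\end{lemma}

\begin{proof}
We use induction on the number of nonzero entries of the matrix $(p_{i\ell})$, treating all $j$ at once.
Write $R_j=\{a,\ldots,b\}$, let $Q$ be the event that $B_\ell\in R_\ell$ for all $\ell\ne j$, and put
\begin{align*}
E\ &:=\ \{\bB\in R\}\ =\ Q\cap\{a\le B_j\le b\},\\
E'\ &:=\ \{\bB+\be_j\in R\}\ =\ Q\cap\{a-1\le B_j\le b-1\}.
\end{align*}
Let $U$ be the set of balls $i$ with $0<p_{ij}<1$.
If $U$ is empty, then $B_j$ is almost surely constant.
Since $E$ and $E'$ have positive probability, both then agree with $Q$ almost surely, and the lemma follows from $\bB\le\bB+\be_j$.

Suppose that $U$ is nonempty.
Starting from $Q\cap\{a-1\le B_j\le b\}$, we obtain $E$ by excluding the bottom value $a-1$, and $E'$ by excluding the top value $b$.
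Hence $\Eb[B_j\mid E]\ge\Eb[B_j\mid E']$.
Now $B_j=\sum_i\mathbf 1\{\sigma(i)=j\}$, and the balls outside $U$ contribute equally to the two expectations.
So there is a ball $i\in U$ with
\[
s\ :=\ \Pb(\sigma(i)=j\mid E)\ \ge\ \Pb(\sigma(i)=j\mid E')\ =:\ s'.
\]

Let $\bB^1$ and $\bB^0$ be the load vectors of the urn models obtained by conditioning on $\sigma(i)=j$ and on $\sigma(i)\ne j$, respectively.
Since $i\in U$, both models have fewer nonzero entries, so the induction hypothesis applies to them.
Splitting according to whether $\sigma(i)=j$, we get
\begin{alignat*}{4}
[\bB]_R\ &=\ s'\,[\bB^1]_R &&+(1-s)\,[\bB^0]_R &&+(s-s')\,[\bB^1]_R,\\
[\bB+\be_j]_R\ &=\ s'\,[\bB^1+\be_j]_R &&+(1-s)\,[\bB^0+\be_j]_R &&+(s-s')\,[\bB^0+\be_j]_R.
\end{alignat*}
Terms with coefficient zero are omitted, and all remaining laws are defined.
We compare the two mixtures term by term.
For the first two pairs of terms, domination is the induction hypothesis.

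For the third pair, let ball $i$ and the extra ball trade places.
This shows that $\bB^0+\be_j$ has the same law as $\bB^1+\be_L$, where $L$ is independent of $\bB^1$ and has law $\cL(\sigma(i)\mid\sigma(i)\ne j)$.
Therefore $[\bB^0+\be_j]_R$ is a mixture of those laws $[\bB^1+\be_\ell]_R$, $\ell\neq j$, that are defined.
Each of them dominates $[\bB^1]_R$, by the induction hypothesis for urn $\ell$.
\end{proof}

We will use the lemma in the following form.

\begin{cor}\label{cor:reg}
Fix an urn $j$ and finite intervals $R_\ell\subseteq\nn$ for $\ell\ne j$.
Let $Q$ be the event that $B_\ell\in R_\ell$ for all $\ell\ne j$.
Then, whenever both sides are defined,
\[
\cL(\bB_{-j}\mid Q,\ B_j=k+1)\ \preceq\ \cL(\bB_{-j}\mid Q,\ B_j=k).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:ball} with $R_j=\{k+1\}$ and delete the $j$-th coordinate.
\end{proof}

\section{Proof of Theorems~\ref{thm:CNA}, \ref{thm:box} and Corollary~\ref{cor:interval}}\label{s:CNA}

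\subsection{Proof of Theorem~\ref{thm:box}}

A subscript $R$ will indicate conditioning on $\bB\in R$.
Fix $I\subseteq[n]$, an increasing function $f$ of $(B_j)_{j\in I}$, and an increasing function $g$ of $(B_j)_{j\notin I}$.
We must show that $\Cov_R(f,g)\le0$.
This covariance is continuous in $(p_{ij})$ wherever $\Pb(\bB\in R)>0$, so we may assume that all $p_{ij}$ are positive.

Every vector in $R$ with coordinate sum $m$ now has positive probability.
So, given $\bB\in R$, the possible values of $B_j$ are those $k\in R_j$ for which $m-k$ lies in the interval $\sum_{\ell\ne j}R_\ell$.
These values are consecutive integers.
By Corollary~\ref{cor:reg}, it follows that $\Eb_R[h\mid B_j=k]$ is decreasing in $k$ for every increasing function $h$ of $\bB_{-j}$.
Writing $Y_{jt}:=\mathbf 1\{B_j\ge t\}$ for $t\in[m]$, we conclude that
\begin{equation}\label{eq:one}
\Cov_R(h,Y_{jt})\ \le\ 0\qquad\text{for every increasing function $h$ of $\bB_{-j}$.}
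\end{equation}

We now use induction on $|R|$.
If all $Y_{jt}$ with $j\in I$ are constant given $\bB\in R$, then so is $f$, and we are done.
Assume that they are not all constant.
Since $\sum_{j,t}Y_{jt}=m$, inequality \eqref{eq:one} with $h=f$ gives
\[
\sum_{j\in I}\sum_{t=1}^m\Cov_R(f,Y_{jt})\ =\ -\sum_{j\notin I}\sum_{t=1}^m\Cov_R(f,Y_{jt})\ \ge\ 0.
\]
Constant variables contribute zero to the left side.
Hence some nonconstant $Y=Y_{jt}$ with $j\in I$ satisfies $\Cov_R(f,Y)\ge0$.
By \eqref{eq:one} with $h=g$, it also satisfies $\Cov_R(g,Y)\le0$.
As $Y$ takes only two values, the law of total covariance reads
\[
\Cov_R(f,g)\ =\ \Eb_R\big[\Cov_R(f,g\mid Y)\big]\ +\ \frac{\Cov_R(f,Y)\,\Cov_R(g,Y)}{\Var_R(Y)}.
\]
The second term is at most zero by the choice of $Y$.
The first is at most zero by induction, because conditioning on either value of $Y$ replaces $R$ by a strictly smaller box. \qed

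\subsection{Proof of Corollary~\ref{cor:interval} and Theorem~\ref{thm:CNA}}

Let $X_j=\varphi_j(B_j)$.
The level sets of $\varphi_j$ in $\{0,\ldots,m\}$ are intervals, so fixing some of the $X_j$ amounts to conditioning $\bB$ on a box.
Increasing functions of disjoint sets of the $X_j$ are increasing functions of disjoint sets of the $B_j$.
Thus Theorem~\ref{thm:box} gives Corollary~\ref{cor:interval}.
The choices $\varphi_j(k)=\min\{k,1\}$ and $\varphi_j(k)=k$ give Theorem~\ref{thm:CNA}. \qed

\section{Proof of Theorem~\ref{thm:NMP}}\label{s:NMP}

For $\bx$ in the support of $\bB_{-n}$, put $h(\bx):=\Pb(Z\in\cA\mid\bB_{-n}=\bx)$.
We claim that
\begin{equation}\label{eq:h}
h(\bx+\be_j)\ \le\ h(\bx)\qquad\text{whenever $j<n$ and both sides are defined.}
\end{equation}
To see this, replace urn $n$ by $m$ new urns, and send ball $i$ to the $i$-th new urn whenever $\sigma(i)=n$.
(The same refinement is used in~\cite[\S6.1]{Chan}.)
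The result is an urn model in which the loads of the new urns form the indicator vector of $Z$.
Apply Corollary~\ref{cor:reg} to this model at urn $j$, comparing $B_j=x_j+1$ with $B_j=x_j$.
Take the interval $\{x_\ell\}$ for each old urn $\ell\in[n-1]\setminus\{j\}$, and $\{0,1\}$ for each new urn.
This gives \eqref{eq:h}.

Next apply Corollary~\ref{cor:reg} to the original model at urn $n$.
It provides a coupling of
\[
\bx\sim\cL(\bB_{-n}\mid Q,\ B_n=k+1)\qquad\text{and}\qquad\by\sim\cL(\bB_{-n}\mid Q,\ B_n=k)
\]
with $\bx\le\by$.
The coordinate sums of $\bx$ and $\by$ are $m-k-1$ and $m-k$, so $\by=\bx+\be_j$ for some random $j<n$.
Thus $h(\by)\le h(\bx)$ by \eqref{eq:h}.
Since $\bB_{-n}$ determines both $Q$ and $|Z|=B_n$, the left side of \eqref{eq:NMP} equals $\Eb h(\by)$ and the right side equals $\Eb h(\bx)$. \qed

\section{Final remarks}\label{s:finrem}

\subsection{Comparison with the original proof}

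The proof in~\cite{Chan} encodes two independent copies of $\sigma$ as an oriented graph.
It establishes \eqref{eq:NMP} through two separate systems of recurrences for orientation counts, one for each measure, together with max-flow min-cut duality and a theorem of Griggs on LYM posets.
It then reaches (CNA) by quoting the conditional negative correlation theorem of Kahn and Neiman and the Feder--Mihail theorem.
Here the two measures are handled together, and no outside theorem is quoted.
Of those ingredients only the Feder--Mihail induction remains, as the last paragraph of the proof of Theorem~\ref{thm:box}.

\subsection{Recursive couplings}

The method of Lemma~\ref{lem:ball} is due to Chen and Gu~\cite[\S3.1]{CG}, who built on work of Chen and Zhang~\cite{CZ}.
They compare two Holant measures whose log-concave signatures differ by a shift at one vertex.
An averaging argument finds an edge whose two marginals are ordered, and coupling that edge either keeps the discrepancy in place or moves it to a neighbor.
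Their aim is to bound a Wasserstein distance.
We apply the recursion to balls in place of edges, and use the fact that it couples the loads monotonically.

Monotonicity statements like Corollary~\ref{cor:reg} are themselves not new.
The case in which each $R_\ell$ is a single point or imposes no constraint is contained in the negative regression theorem of Dubhashi and Ranjan~\cite{DR}.
Kahn and Neiman~\cite[\S3 and \S5]{KN} give related results, including a monotone likelihood ratio inequality under interval conditioning.

\subsection{The Feder--Mihail induction on boxes}

The induction of~\cite{FM} is usually stated for binary variables.
It requires a variable that is positively correlated with a given increasing function, and one always exists when the variables have constant sum.
The occupation indicators do not have constant sum, and in~\cite{Chan} the role of \eqref{eq:NMP} is to supply the missing variable.
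The indicators $Y_{jt}$ do have constant sum, and the class of boxes is closed under conditioning on them.
This is why Theorem~\ref{thm:box} can be proved without \eqref{eq:NMP}.

\subsection{Pemantle's problem}

Pemantle~\cite{Pem} asked whether conditional negative correlation implies (CNA).
As noted in~\cite[\S7.1]{Chan}, a threshold urn measure that fails (CNA) would give a negative answer.
By Corollary~\ref{cor:interval} there is no such measure.

\end{document}
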